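\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}

\newcommand{\forces}{\Vdash}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\pk}{\mathfrak{p}(\kappa)}
\newcommand{\tk}{\mathfrak{t}(\kappa)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{Towers and Pseudointersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the Malliaris--Shelah theorem $\mathfrak{p}=\mathfrak{t}$ extends. Let $\kappa=\kappa^{<\kappa}$ be uncountable. We prove that $\pk=\tk$ whenever $\pk$ is a successor cardinal with $\pk^{<\kappa}=\pk$. In particular the equality holds whenever $2^\kappa<\kappa^{+\omega}$. Combined with the regularity theorem of Fischer, Montoya, Schilhan and Soukup, this shows that $\pk=\tk$ unless there is an inaccessible cardinal in $L$. We also show that the theorem on $\omega$ depends on the axiom of choice: relative to ZFC there is a model of ZF+DC in which a filter base of size $\aleph_2$ has no pseudointersection, while every linearly ordered tower has one. This removes the inaccessible cardinal from a consistency result of Fischer and Schilhan.
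\end{abstract}

\maketitle

\section{Introduction}

A basic problem about towers is whether a filter without a pseudointersection can be traded for a maximal tower of the same size. For filters on $\omega$ with $\aleph_1$ generators this was done by Rothberger \cite{R}. The general case is the equality $\mathfrak{p}=\mathfrak{t}$ of Malliaris and Shelah \cite{MS}. Two settings in which towers have been studied since then are uncountable cardinals (\cite{BFFM}, \cite{FMSS}, and earlier \cite{G}, \cite{SS}) and definable sets of reals (\cite{FS}, \cite{FKLM}). We examine the equality in both.

For a regular uncountable $\kappa$, the numbers $\pk$ and $\tk$ are the least sizes of a family, respectively a tower, of subsets of $\kappa$ that has no pseudointersection, although any fewer than $\kappa$ of its members have an intersection of size $\kappa$. Assume $\kappa^{<\kappa}=\kappa$. Garti \cite{G} proved that $\pk=\tk$ if $\pk=\kappa^+$ or $\cf(2^\kappa)\leq\kappa^{++}$. Whether the equality always holds is the central question of Fischer, Montoya, Schilhan and Soukup \cite{FMSS}, who connect it with gaps of club-supported slaloms and show that $\pk$ is regular. To our knowledge, even the case $\pk=\kappa^{++}$ has remained open.

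Our main result is that
\[
\pk\leq\tk\leq\pk^{<\kappa}\quad\text{whenever $\pk$ is a successor cardinal}
\]
(Theorem~\ref{thm:main}). Thus $\pk=\tk$ if $\pk<\kappa^{+\omega}$, and under the singular cardinal hypothesis the same holds for every successor value of $\pk$. In view of the regularity theorem of \cite{FMSS}, the inequality $\pk<\tk$ therefore cannot be forced without large cardinals (Corollary~\ref{cor:inaccessible}). We do not decide whether it is consistent relative to large cardinals.

The difficulty at uncountable $\kappa$ is that a decreasing $\omega$-sequence of unbounded sets may have empty intersection. The forcing $\mathcal{P}(\kappa)/\mathrm{bounded}$, whose analogue is used in \cite{MS}, is then not even $\sigma$-closed, and a recursive construction of a tower may break down at its first limit stage.

Section 2 contains the definitions. In Section 3 we replace points of $\kappa$ by ultrafilters on bounded subsets of $\kappa$ and obtain a ${<}\tk$-closed forcing. In Section 4 we apply the argument of Malliaris and Shelah to the resulting generic ultrapower. This only produces a pseudointersection made of ultrafilters (Corollary~\ref{cor:weak}).

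The next two sections lead back to points. In Section 5 we find pseudointersections of families of size less than $\pk$ that meet many prescribed sets (Theorem~\ref{thm:positive}). In Section 6 we use a single such pseudointersection to create a whole tower at once, so that no limit stage has to be passed.

Section 7 returns to $\omega$. Following \cite{FS}, an \emph{inextendible linearly ordered tower} (\emph{ilt}) is a subset of $[\omega]^\omega$ that is linearly ordered by $\subseteq^*$ and has no pseudointersection. Fischer and Schilhan showed that there is none in Solovay's model. We obtain a model of ZF+DC without ilt's from the consistency of ZFC, and in our model $\mathfrak{p}=\aleph_2$ (Theorem~\ref{thm:choiceless}). For mad families, the inaccessible was removed from T\"ornquist's theorem \cite{T} by Horowitz and Shelah \cite{HS}.

\section{Towers at uncountable cardinals}

Until the end of Section 6, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. So $\kappa$ is regular and $|H(\kappa)|=\kappa$. A set is \emph{small} if its size is less than $\kappa$, and $A\subseteq^*B$ means that $A\setminus B$ is small. ``For almost all $i$'' means for all sufficiently large $i<\kappa$.

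\begin{definition}
Let $I$ be a set of size $\kappa$. A family of subsets of $I$ has the \emph{strong intersection property} (SIP) if every small subfamily has an intersection of size $\kappa$. A \emph{pseudointersection} of the family is a set $A\in[I]^\kappa$ such that $A\subseteq^*X$ for each member $X$. A \emph{tower} is a well-ordered $\subseteq^*$-decreasing sequence with the SIP.

$\pk$ is the least size of a family with the SIP and no pseudointersection, and $\tk$ is the least length of a tower with no pseudointersection.
\end{definition}

The choice of $I$ is irrelevant. By diagonalization, $\kappa<\pk\leq\tk$. We will often use that a $\subseteq^*$-decreasing sequence in $[I]^\kappa$ whose length has cofinality at least $\kappa$ is automatically a tower. The next lemma is the known inequality $\tk\leq\mathfrak{b}(\kappa)$ (see \cite{SS}).

\begin{lemma}\label{lem:bounding}
Let $\mu<\tk$, $|I|\leq\kappa$, and $f_\xi\colon\kappa\to I$ for $\xi<\mu$. Then there are small sets $W_i\subseteq I$ such that for each $\xi<\mu$, $f_\xi(i)\in W_i$ for almost all $i$.
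\end{lemma}

\begin{proof}
Assume $I=\kappa$. Define a $\subseteq^*$-decreasing sequence of clubs $\seq{C_\xi:\xi\leq\mu}$. Let $C_0=\kappa$, and let $C_{\xi+1}$ consist of the elements of $C_\xi$ that are closed under $f_\xi$. At a limit stage the earlier clubs form a tower, and we take the closure of a pseudointersection. The ordinals $W_i=\min(C_\mu\setminus(i+1))$ are as required.
\end{proof}

\section{A generic ultrapower}

For each infinite regular $\mu<\kappa$ fix a uniform ultrafilter $u_\mu$ on $\mu$. Given ultrafilters $x_\xi$ on $\kappa$ for $\xi<\mu$, write
\[
\lim_{\xi<\mu}x_\xi=\{X\subseteq\kappa:\{\xi<\mu:X\in x_\xi\}\in u_\mu\}.
\]
Let $D$ be the closure of the set of principal ultrafilters on $\kappa$ under these operations. Then $|D|=\kappa$, and every element of $D$ contains a bounded set.

\begin{definition}
The forcing $\PP$ consists of the sequences $\bar x=\seq{x_i:i<\kappa}$ of elements of $D$ with $\kappa\setminus i\in x_i$ for every $i$. Put
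\[
F_\gamma(\bar x)=\bigcap_{i\geq\gamma}x_i,\qquad F(\bar x)=\bigcup_{\gamma<\kappa}F_\gamma(\bar x).
\]
We let $\bar y\leq\bar x$ iff for every $\gamma<\kappa$ there is $\beta<\kappa$ with $F_\gamma(\bar x)\subseteq F_\beta(\bar y)$.
\end{definition}

A subsequence of length $\kappa$ of a condition is an extension of it. In particular each condition has an extension $\bar x$ for which there are pairwise disjoint bounded sets $B_i\in x_i$.

\begin{lemma}\label{lem:tail}
For every $\bar x\in\PP$ and $\gamma<\kappa$ there is $\beta<\kappa$ such that for any ultrafilter $y$ with $\kappa\setminus\beta\in y$, $F_0(\bar x)\subseteq y$ implies $F_\gamma(\bar x)\subseteq y$.
\end{lemma}

\begin{proof}
Take $\beta$ so that $[0,\beta)\in x_i$ for all $i<\gamma$. If $X\in F_\gamma(\bar x)$, then $X\cup[0,\beta)\in F_0(\bar x)\subseteq y$, and so $X\in y$.
\end{proof}

\begin{lemma}\label{lem:closed}
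Every decreasing sequence in $\PP$ of length less than $\tk$ has a lower bound.
\end{lemma}

\begin{proof}
Let $\seq{\bar x^\xi:\xi<\mu}$ be decreasing. We may assume that $\mu$ is an infinite regular cardinal.

Suppose first that $\mu<\kappa$. For $i<\kappa$ and $\xi<\mu$, every sufficiently late term of $\bar x^\xi$ includes $F_i(\bar x^\eta)$ for all $\eta\leq\xi$. Let $y_{\xi,i}$ be such a term, and let $y_i=\lim_{\xi<\mu}y_{\xi,i}$. Then $F_i(\bar x^\eta)\subseteq y_i$ for every $\eta<\mu$, and in particular $\kappa\setminus i\in y_i$. Hence $\bar y$ is a lower bound.

Now suppose that $\mu\geq\kappa$. By Lemma~\ref{lem:bounding} there are small sets $W_i\subseteq\{y\in D:\kappa\setminus i\in y\}$ such that for each $\xi$, $x^\xi_i\in W_i$ for almost all $i$. Let
\[
S_\xi=\{(i,y):i<\kappa,\ y\in W_i,\ F_0(\bar x^\xi)\subseteq y\}.
\]
Each $S_\xi$ has size $\kappa$. If $\eta<\xi$, then $F_0(\bar x^\eta)\subseteq F_\gamma(\bar x^\xi)$ for some $\gamma$, so $S_\xi\subseteq^*S_\eta$ by Lemma~\ref{lem:tail}. Thus the $S_\xi$ form a tower, and it has a pseudointersection $S\subseteq S_0$. As the $W_i$ are small, we can choose $(i_k,y_k)\in S$ for $k<\kappa$ with $i_k$ strictly increasing. Then $\bar y\in\PP$, and for each $\xi$ we have $F_0(\bar x^\xi)\subseteq y_k$ for almost all $k$. By Lemma~\ref{lem:tail} again, $\bar y\leq\bar x^\xi$.
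\end{proof}

Let $G$ be $\PP$-generic over $V$. The symbol $\tk$ will keep its value from $V$. By Lemma~\ref{lem:closed}, $G$ adds no sequences of elements of $V$ of length less than $\tk$. Let
\[
\mathcal{U}=\bigcup_{\bar x\in G}F(\bar x).
\]
Given $X\subseteq\kappa$, any condition has a subsequence all of whose terms contain $X$, or all of whose terms contain $\kappa\setminus X$. So $\mathcal{U}$ is an ultrafilter. By closure we can decide fewer than $\tk$ sets at once, which gives:
\begin{equation}\label{eq:capture}
\text{if $\mathcal{X}\subseteq\mathcal{U}$ and $|\mathcal{X}|<\tk$, then $\mathcal{X}\subseteq F(\bar x)$ for some $\bar x\in G$.}
\end{equation}

Consider $H(\kappa)$ as a structure with a symbol for each of its relations, and let $M$ be its ultrapower by $\mathcal{U}$. \emph{Definable} means definable in $M$ with parameters. An element of $M$ is \emph{pseudofinite} if $M$ thinks that it is finite. We write $c\unlhd c'$ if $c$ is an initial segment of $c'$. A \emph{definable tree} is a definable set of pseudofinite sequences that is closed under initial segments. Note that a nonempty bounded definable subset of $\omega^M$ has a maximum.

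\begin{lemma}\label{lem:treetops}
In $V[G]$, every $\unlhd$-increasing sequence of length less than $\tk$ in a definable tree has an upper bound in that tree.
\end{lemma}

\begin{proof}
It is enough to find a pseudofinite upper bound, since we can then pass to its longest initial segment in the tree. We may assume that the length of the sequence is an infinite regular cardinal $\mu$. Choose representatives $c_\xi\colon\kappa\to H(\kappa)^{<\omega}$. The sequence $\seq{c_\xi:\xi<\mu}$ lies in $V$, and by \eqref{eq:capture} there is $\bar x^*\in G$ such that $F(\bar x^*)$ contains all the sets
\[
E_{\eta,\xi}=\{z<\kappa:c_\eta(z)\unlhd c_\xi(z)\},\qquad\eta\leq\xi<\mu.
\]
Work in $V$ and let $\bar x\leq\bar x^*$. By genericity it suffices to find $\bar y\leq\bar x$ and $c\colon\kappa\to H(\kappa)^{<\omega}$ such that
\begin{equation}\label{eq:top}
\{z:c_\eta(z)\unlhd c(z)\}\in F(\bar y)\quad\text{for every }\eta<\mu.
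\end{equation}
We may assume that there are pairwise disjoint bounded sets $B_i\in x_i$. The values of $c$ that are not specified below are arbitrary.

If $\mu<\kappa$, then after dropping an initial segment of $\bar x$ we have $E_{\eta,\xi}\in x_i$ for all $i$ and all $\eta\leq\xi$. For $k<\kappa$ and $\xi<\mu$ let $c$ agree with $c_\xi$ on $B_{\mu\cdot k+\xi}$, and put $y_k=\lim_{\xi<\mu}x_{\mu\cdot k+\xi}$. Then $\bar y\leq\bar x$. The set in \eqref{eq:top} belongs to $x_{\mu\cdot k+\xi}$ whenever $\xi\geq\eta$, and so it belongs to every $y_k$.

If $\mu\geq\kappa$, use Lemma~\ref{lem:bounding} to find small sets $W_i$ of functions $B_i\to H(\kappa)^{<\omega}$ such that for each $\xi$, $c_\xi\restriction B_i\in W_i$ for almost all $i$. The sets
\[
S_\xi=\bigl\{(i,w):w\in W_i,\ \{z\in B_i:c_\xi(z)\unlhd w(z)\}\in x_i\bigr\}
\]
have size $\kappa$. They form a tower, because $E_{\eta,\xi}\in x_i$ for almost all $i$. From a pseudointersection choose pairs $(i_k,w_k)$, $k<\kappa$, with $i_k$ strictly increasing. Let $y_k=x_{i_k}$ and let $c$ extend all the $w_k$. Then \eqref{eq:top} holds.
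\end{proof}

\section{Saturation}

The passage from upper bounds in trees to saturation is the central argument of Malliaris and Shelah \cite{MS}. The proof of the next theorem is theirs, specialized to $M$. We include it for completeness.

\begin{theorem}\label{thm:saturation}
In $V[G]$, any family of fewer than $\tk$ definable subsets of $M$, all of whose finite intersections are nonempty, has nonempty intersection.
\end{theorem}

\begin{proof}
Let $\{X_\xi:\xi<\nu\}$ be a counterexample of least size. Then $\omega\leq\nu<\tk$, and every finitely satisfiable set of fewer than $\nu$ definable conditions is satisfied in $M$.

\begin{clm}
There are an infinite regular $\sigma<\nu$, a strictly increasing sequence $\seq{d_\alpha:\alpha<\sigma}$ in $\omega^M$, and elements $e_\xi\in\omega^M$, $\xi<\nu$, each above all the $d_\alpha$, with the following property: if $n\leq e_\xi$ for all $\xi$, then $n<d_\alpha$ for some $\alpha$.
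\end{clm}

\begin{proof}
For each $s\in[\nu]^{<\omega}$ choose a point of $X_s=\bigcap_{\xi\in s}X_\xi$. Appending these points one at a time to a pseudofinite sequence, and using Lemma~\ref{lem:treetops} at limits, we find a pseudofinite set $W$ containing all of them. Call a subset of $W$ \emph{positive} if it meets every $X_s$.

Consider the definable tree of $\subseteq$-decreasing pseudofinite sequences of nonempty subsets of $W$. We try to build a strictly increasing sequence $\seq{c_\xi:\xi<\nu}$ in this tree such that the last entry of $c_\xi$ is a positive subset of $X_\xi$. Let $l_\xi$ be the index of that entry. The construction must fail, since otherwise the last entry of an upper bound would be a nonempty subset of every $X_\xi$.

Start with $c_0=\seq{W\cap X_0}$, and obtain $c_{\xi+1}$ by appending $c_\xi(l_\xi)\cap X_{\xi+1}$. At a limit $\delta<\nu$ let $c$ be an upper bound of the earlier nodes. For $s\in[\nu]^{<\omega}$ let $n_s$ be the largest $n$ such that $c(n)$ meets $X_s$. Then $n_s>l_\xi$ for all $\xi<\delta$. If some $n$ satisfies $l_\xi\leq n\leq n_s$ for all $\xi<\delta$ and all $s$, then $c(n)$ is positive, and we obtain $c_\delta$ by appending $c(n)\cap X_\delta$ to $c\restriction(n+1)$.

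So at some limit $\delta<\nu$ there is no such $n$. Let $\sigma=\cf(\delta)$, let the $d_\alpha$ be cofinal among the $l_\xi$, and let the $e_\xi$ enumerate the $n_s$.
\end{proof}

Note that $\sigma^+\leq\nu$. Choose $g(\beta,\beta')<\sigma$ for $\beta<\beta'<\sigma^+$ so that each $g(\cdot,\beta')$ is injective. Then $g$ is unbounded on the pairs from any set of size $\sigma^+$.

We now use a second definable tree. Its nodes are the pseudofinite sequences of triples $(E_n,Y_n,\rho_n)$ such that
\begin{itemize}
\item $E_n\in\omega^M$, $Y_n$ is pseudofinite, and $\rho_n\colon[Y_n]^2\to\{0,\dots,E_n\}$;
\item $E_{n+1}\leq E_n$, and $\rho_{n+1}$ agrees with $\rho_n$ on $[Y_n\cap Y_{n+1}]^2$.
\end{itemize}
By induction in $M$, the value assigned to a pair stays the same as long as both of its points remain in the sets $Y_n$.

We construct a strictly increasing sequence $\seq{c_\xi:\xi<\nu}$ in this tree, again writing $l_\xi$ for the last index of $c_\xi$. At stage $\beta<\sigma^+$ we also choose a point $y_\beta\in M$. The requirements on $c_\xi$ are as follows, where $\beta,\beta'$ range over $\sigma^+$:
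\begin{enumerate}[(a)]
\item $d_\alpha<E_{l_\xi}\leq e_\xi$ for all $\alpha<\sigma$;
\item $y_\beta\in Y_n$ whenever $\beta\leq\xi$ and $l_\beta\leq n\leq l_\xi$;
\item $y_\beta\neq y_{\beta'}$ and $\rho_{l_\xi}(\{y_\beta,y_{\beta'}\})=d_{g(\beta,\beta')}$ whenever $\beta<\beta'\leq\xi$.
\end{enumerate}

Let $c_0=\seq{(e_0,\{y_0\},\emptyset)}$ for any $y_0$. At stage $\xi>0$ let $c$ be an upper bound of the earlier nodes, and consider the following conditions on $l<\lh(c)$:
\[
l\geq l_\eta\ \ (\eta<\xi),\qquad E_l>d_\alpha\ \ (\alpha<\sigma),\qquad
y_\beta\in\bigcap_{l_\beta\leq n\leq l}Y_n\ \ (\beta<\xi).
\]
There are fewer than $\nu$ of them, and any finitely many are satisfied by some $l_\eta$. So some $l$ satisfies them all. If $\xi<\sigma^+$, choose $y_\xi\notin Y_l$. Put $E=\min(E_l,e_\xi)$.

Next we find a pseudofinite $Y$ and $\rho\colon[Y]^2\to\{0,\dots,E\}$ in $M$ such that $\rho$ agrees with $\rho_l$ on $[Y\cap Y_l]^2$, $y_\beta\in Y$ for $\beta\leq\xi$, and $\rho(\{y_\beta,y_{\beta'}\})=d_{g(\beta,\beta')}$ for $\beta<\beta'\leq\xi$. These are again fewer than $\nu$ conditions. To satisfy finitely many, let $Y$ consist of the points $y_\beta$ that they mention and give $\rho$ the prescribed values. These values are below $E$. They agree with $\rho_l$ on pairs of earlier points by (c) and the choice of $l$, and the new point, if there is one, is not in $Y_l$. Finally, let $c_\xi$ be $c\restriction(l+1)$ followed by $(E,Y,\rho)$.

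When the construction is complete, let $c$ be an upper bound of all the $c_\xi$. For $\beta<\sigma^+$ let $k_\beta$ be the largest $k<\lh(c)$ such that $y_\beta\in Y_n$ whenever $l_\beta\leq n\leq k$. By (b), $k_\beta\geq l_\xi$ for all $\xi$, so $E_{k_\beta}\leq e_\xi$ for all $\xi$. By the Claim there are $\alpha<\sigma$ and a set $S\subseteq\sigma^+$ of size $\sigma^+$ such that $E_{k_\beta}<d_\alpha$ for all $\beta\in S$. Choose $\beta<\beta'$ in $S$ with $g(\beta,\beta')>\alpha$, and let $k=\min(k_\beta,k_{\beta'})$. Then
\[
\rho_k(\{y_\beta,y_{\beta'}\})=d_{g(\beta,\beta')}>d_\alpha>E_k,
\]
which contradicts the definition of the tree.
\end{proof}

From now on we work in $V$. The following is all that we retain from the forcing.

\begin{corollary}\label{cor:weak}
Let $\mathcal{X}$ be a family of fewer than $\tk$ subsets of a nonempty set $R\subseteq H(\kappa)$, all of whose finite intersections are nonempty. Then there are a function $r\colon\kappa\to R$ and ultrafilters $x_i$ on $\kappa$, for $i<\kappa$, each containing a bounded set, such that for every $X\in\mathcal{X}$,
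\[
r^{-1}[X]\in x_i\quad\text{for almost all }i.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:saturation}, some element of $R^M$ belongs to $X^M$ for every $X\in\mathcal{X}$. It is represented by a function $r\colon\kappa\to R$, which lies in $V$. Now apply \eqref{eq:capture} to the sets $r^{-1}[X]$.
\end{proof}

\section{Positive pseudointersections}

A set $Z$ is \emph{positive} for a family $\mathcal{T}$ if $\mathcal{T}\cup\{Z\}$ has the SIP. The point of the next theorem is that the number of positive sets may be as large as $\pk$ when $\pk<\tk$.

\begin{theorem}\label{thm:positive}
Assume $\kappa\leq\theta<\pk$ and $\theta^{<\kappa}<\tk$. Let $\mathcal{T}=\{T_\alpha:\alpha<\theta\}$ be a family of subsets of a set of size $\kappa$, and let $\mathcal{Z}$ be a nonempty family of fewer than $\tk$ sets that are positive for $\mathcal{T}$. Then $\mathcal{T}$ has a pseudointersection $A$ such that $|A\cap Z|=\kappa$ for every $Z\in\mathcal{Z}$.
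\end{theorem}

\begin{proof}
We may take the underlying set to be $\kappa$. For $s\in[\theta]^{<\kappa}$, $Z\in\mathcal{Z}$ and $\gamma<\kappa$ let
\[
P_s=\Bigl\{a\in[\kappa]^{<\kappa}:a\subseteq\bigcap_{\alpha\in s}T_\alpha\Bigr\},\qquad
R_{Z,\gamma}=\{a\in[\kappa]^{<\kappa}:(a\cap Z)\setminus\gamma\neq\emptyset\}.
\]
These are fewer than $\tk$ sets. By positivity, any finitely many of them have a common element, which can be taken finite. Let $r\colon\kappa\to[\kappa]^{<\kappa}$ and $\seq{x_i:i<\kappa}$ be given by Corollary~\ref{cor:weak}.

The set $J$ of pairs $(i,B)$, where $B\in x_i$ is bounded, has size $\kappa$. For $\alpha<\theta$ and $\gamma<\kappa$ let
\[
S_\alpha=\{(i,B)\in J:\forall z\in B\ (r(z)\subseteq T_\alpha)\},\qquad
J_\gamma=\{(i,B)\in J:i\geq\gamma\}.
\]
If $s\subseteq\theta$ is small, then for almost all $i$ there is a bounded $B\in x_i$ with $B\subseteq r^{-1}[P_s]$, and then $(i,B)\in\bigcap_{\alpha\in s}S_\alpha$. So the family of all $S_\alpha$ and $J_\gamma$ has the SIP. Since $\theta<\pk$, it has a pseudointersection $S\subseteq J$. Define
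\[
A=\bigcup_{(i,B)\in S}\ \bigcup_{z\in B}r(z).
\]

Each pair in $S$ contributes a small set to $A$, and the pairs in $S_\alpha$ contribute subsets of $T_\alpha$. Hence $A\subseteq^*T_\alpha$ for every $\alpha$.

Now let $Z\in\mathcal{Z}$ and $\gamma<\kappa$. The first coordinates of elements of $S$ are unbounded, so there is $(i,B)\in S$ with $r^{-1}[R_{Z,\gamma}]\in x_i$. As $B\in x_i$, some $z\in B$ has $r(z)\in R_{Z,\gamma}$. Thus $A\cap Z\not\subseteq\gamma$, and $A\cap Z$ is unbounded.
\end{proof}

\section{$\pk$ vs $\tk$}

To make a sequence of length $\theta^+$ decreasing we have to secure $\theta^+$ many inclusions, but each term has at most $\theta$ predecessors. We will arrange that one set takes care of the $\alpha$-th predecessor of all terms simultaneously. For this we need the following approximation of an operation on a large index set by structures of size at most $\kappa$.

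\begin{lemma}\label{lem:coding}
Let $\kappa\leq\lambda<\tk$, let $X_\delta$, $\delta<\lambda$, be distinct subsets of $\kappa$, and let $e\colon\lambda\times\lambda\to\lambda$. Then for $i<\kappa$ there are sets $K_i$ of size at most $\kappa$, elements $n_\delta(i)\in K_i$ for $\delta<\lambda$, and maps
\[
N_i\colon K_i\times K_i\to K_i,\qquad Y_i\colon K_i\to\mathcal{P}(\kappa),
\]
such that for all $\delta,\alpha<\lambda$:
\begin{enumerate}
\item $N_i(n_\delta(i),n_\alpha(i))=n_{e(\delta,\alpha)}(i)$ for almost all $i$;
\item $Y_i(n_\delta(i))\subseteq X_\delta$ for all $i$;
\item each $\zeta\in X_\delta$ belongs to $Y_i(n_\delta(i))$ for almost all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subseteq H(\kappa)$ be the set of pairs $(k,N)$, where $k<\kappa$ and $N$ is a finite partial function from $\mathcal{P}(k)\times\mathcal{P}(k)$ to $\mathcal{P}(k)$. For $\zeta<\kappa$ and $\delta,\alpha<\lambda$ consider the sets
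\begin{gather*}
\{(k,N)\in R:k>\zeta\},\\
\{(k,N)\in R:N(X_\delta\cap k,X_\alpha\cap k)=X_{e(\delta,\alpha)}\cap k\}.
\end{gather*}
Any finitely many of them have a common element: choose $k$ above the relevant ordinals $\zeta$ and so large that the relevant sets $X_\delta$ have distinct intersections with $k$. Apply Corollary~\ref{cor:weak} to get $r\colon\kappa\to R$ and $\seq{x_i:i<\kappa}$. Write $r(z)=(k(z),N^z)$, and interpret undefined values of $N^z$ as $\emptyset$.

Let $K_i$ be the set of classes $[f]$ modulo $x_i$ of functions $f\colon\kappa\to[\kappa]^{<\kappa}$. Since $x_i$ contains a bounded set, $|K_i|\leq\kappa^{<\kappa}=\kappa$. Define
\begin{align*}
n_\delta(i)&=[z\mapsto X_\delta\cap k(z)],\\
N_i([f],[f'])&=[z\mapsto N^z(f(z),f'(z))],\\
Y_i([f])&=\{\zeta<\kappa:\{z:\zeta\in f(z)\}\in x_i\}.
\end{align*}
Then (2) is immediate. The sets of the first kind above give (3), and those of the second kind give (1).
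\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. If $\pk$ is a successor cardinal, then
\[
\pk\leq\tk\leq\pk^{<\kappa}.
\]
\end{theorem}

\begin{proof}
Let $\lambda=\pk=\theta^+$, so that $\theta\geq\kappa$. Suppose that $\lambda^{<\kappa}<\tk$. Let $\{X_\delta:\delta<\lambda\}$ be a family of distinct subsets of $\kappa$ with the SIP. We show that it has a pseudointersection, contrary to the definition of $\pk$.

Choose $e\colon\lambda\times\lambda\to\lambda$ such that $\{e(\delta,\alpha):\alpha<\theta\}=\delta$ whenever $0<\delta<\lambda$, and apply Lemma~\ref{lem:coding}. Let $I$ be the set of triples $(i,w,\zeta)$ such that $i,\zeta<\kappa$, $w$ is a small subset of $K_i$, and
\[
\zeta\in Y_i(t)\quad\text{for every }t\in w.
\]
Then $|I|=\kappa$. For $\alpha<\theta$, $\gamma<\kappa$ and $\delta<\lambda$ put
\begin{align*}
T_\alpha&=\{(i,w,\zeta)\in I:\forall t\in w\ (N_i(t,n_\alpha(i))\in w)\},\\
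U_\gamma&=\{(i,w,\zeta)\in I:i\geq\gamma\text{ and }\zeta\geq\gamma\},\\
Z_\delta&=\{(i,w,\zeta)\in I:n_\delta(i)\in w\}.
\end{align*}
Let $\mathcal{T}$ consist of the sets $T_\alpha$ and $U_\gamma$. It has size at most $\theta$.

\begin{clm}
Every $Z_\delta$ is positive for $\mathcal{T}$.
\end{clm}

\begin{proof}
Fix $\delta<\lambda$, a small $s\subseteq\theta$, and $\gamma<\kappa$. Let $u$ be the closure of $\{\delta\}$ under the maps $\eta\mapsto e(\eta,\alpha)$ for $\alpha\in s$. As $\kappa$ is uncountable, $u$ is small. By the SIP there is $\zeta\geq\gamma$ in $\bigcap_{\eta\in u}X_\eta$. Put $w_i=\{n_\eta(i):\eta\in u\}$.

We apply Lemma~\ref{lem:coding} to fewer than $\kappa$ indices. By (3), $(i,w_i,\zeta)\in I$ for almost all $i$. By (1), for almost all $i$ this triple belongs to $T_\alpha$ for every $\alpha\in s$. Hence $Z_\delta\cap U_\gamma\cap\bigcap_{\alpha\in s}T_\alpha$ has size $\kappa$.
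\end{proof}

We have $\theta<\pk$, and both $\theta^{<\kappa}$ and $\lambda$ are less than $\tk$. So Theorem~\ref{thm:positive} gives a pseudointersection $A$ of $\mathcal{T}$ with $|A\cap Z_\delta|=\kappa$ for every $\delta<\lambda$.

\begin{clm}
$\seq{A\cap Z_\delta:\delta<\lambda}$ is a tower.
\end{clm}

\begin{proof}
Let $\eta<\delta$, say $\eta=e(\delta,\alpha)$ with $\alpha<\theta$. Choose $\gamma$ such that $N_i(n_\delta(i),n_\alpha(i))=n_\eta(i)$ for all $i\geq\gamma$. Then
\[
Z_\delta\cap T_\alpha\cap U_\gamma\subseteq Z_\eta.
\]
Since $A\subseteq^*T_\alpha\cap U_\gamma$, it follows that $A\cap Z_\delta\subseteq^*A\cap Z_\eta$. The SIP is automatic, as $\cf(\lambda)>\kappa$.
\end{proof}

Since $\lambda<\tk$, this tower has a pseudointersection $P$. Let $X$ be the set of third coordinates of elements of $P$. It is unbounded in $\kappa$, because $P\subseteq^*U_\gamma$ for every $\gamma$. If $(i,w,\zeta)\in Z_\delta$, then $\zeta\in Y_i(n_\delta(i))\subseteq X_\delta$. As $P\subseteq^*Z_\delta$, we get $X\subseteq^*X_\delta$ for every $\delta<\lambda$.
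\end{proof}

\begin{corollary}\label{cor:equality}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Then $\pk=\tk$ in each of the following cases:
\begin{enumerate}
\item $\pk<\kappa^{+\omega}$, and in particular if $2^\kappa<\kappa^{+\omega}$;
\item $\pk$ is a successor cardinal and the singular cardinal hypothesis holds.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\pk$ is a successor cardinal and $\pk^{<\kappa}=\pk$. In (1) this follows from Hausdorff's formula, and in (2) from $2^{<\kappa}=\kappa$ and \cite[Theorem 5.22]{J}.
\end{proof}

For example, CH together with $2^{\aleph_1}<\aleph_\omega$ implies $\mathfrak{p}(\omega_1)=\mathfrak{t}(\omega_1)$. The next corollary uses the theorem of \cite{FMSS} that $\pk$ is regular. It is the only result of this paper that depends on that theorem.

\begin{corollary}\label{cor:inaccessible}
If there is no inaccessible cardinal in $L$, then $\pk=\tk$ for every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$.
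\end{corollary}

\begin{proof}
A regular limit cardinal above $\kappa$ is inaccessible in $L$, so $\pk$ is a successor. Moreover $0^\sharp$ does not exist, so the singular cardinal hypothesis holds by Jensen's covering theorem \cite[Chapter 18]{J}.
\end{proof}

\begin{remark}
The hypotheses on $\pk$ enter in two places. Theorem~\ref{thm:positive} lists all small subsets of $\theta$, and the function $e$ in Theorem~\ref{thm:main} needs a single cardinal below $\pk$ that bounds the size of every ordinal below $\pk$. We do not know whether $\pk<\tk$ is consistent with $\pk$ weakly inaccessible, or with $\pk^{<\kappa}>\pk$.
\end{remark}

\section{Towers without choice}

We now turn to subsets of $\omega$, so $\subseteq^*$ denotes inclusion modulo finite sets.

\begin{theorem}\label{thm:choiceless}
If ZFC is consistent, then so is ZF+DC together with the following statements:
\begin{enumerate}
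\item There is no ilt. In particular there is no maximal tower.
\item $\mathfrak{p}=\aleph_2$. That is, $\aleph_2$ is the least size of a well-orderable family of subsets of $\omega$ that has infinite finite intersections and no pseudointersection.
\end{enumerate}
\end{theorem}

Let $V=L[\bar c]$, where $\bar c=\seq{c_\alpha:\alpha<\omega_2}$ is a generic sequence of Cohen subsets of $\omega$. In any model, let $\mathcal{C}$ denote the collection of $\sigma$-centered posets whose underlying set is contained in $\omega_1$. A \emph{$\mathcal{C}$-extension} of $N$ is a generic extension by a poset in $\mathcal{C}^N$. A finite support iteration of such posets of length less than $\omega_2$ is $\sigma$-centered and has a dense subset of size at most $\aleph_1$, so it again yields a $\mathcal{C}$-extension.

Since $2^{\aleph_1}=\aleph_2$ in $V$, there is a finite support iteration of length $\omega_2$ of posets in $\mathcal{C}$, with intermediate models $V_\alpha$, in which each member of each $\mathcal{C}^{V_\alpha}$ is used cofinally often. Let $W$ be the final model and let $P=\mathcal{P}(\omega_1)^W$. Cardinals are preserved, and each element of $P$ belongs to some $V_\alpha$. Our model is
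\[
W_0=L(P,\bar c),
\]
the least inner model of ZF having $P$ and $\bar c$ as elements. Each of its elements is definable in it from ordinals, $\bar c$ and a member of $P$. It satisfies DC by the usual argument for $L(\mathbb{R})$.

We first show that $W_0$ has a version of the homogeneity of Solovay's model. Call a model $N=V[a]$, where $a\in P$, \emph{good} if $V_\beta$ is a $\mathcal{C}$-extension of $N$ for some, and hence for all sufficiently large, $\beta<\omega_2$. Each $V_\alpha$ is good.

\begin{lemma}\label{lem:generics}
Let $N$ be good, and let $q_j\in\Q_j\in\mathcal{C}^N$ for $j<2$. Then $W$ contains a filter $g_0\times g_1\subseteq\Q_0\times\Q_1$, generic over $N$ and containing $(q_0,q_1)$, such that $N[g_0]$ and $N[g_1]$ are good.
\end{lemma}

\begin{proof}
Choose $\beta$ such that $V_\beta=N[h]$ is a $\mathcal{C}$-extension of $N$ and the iterand at $\beta$ is a copy of $\Q_0\times\Q_1$ below $(q_0,q_1)$. Let $g_0\times g_1$ be given by that stage. By the product lemma, $V_{\beta+1}=N[g_j][h\times g_{1-j}]$ is a $\mathcal{C}$-extension of $N[g_j]$.
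\end{proof}

The next proof is modelled on Woodin's characterization of Solovay models (see \cite{BB}).

\begin{lemma}\label{lem:homogeneity}
For every formula $\varphi$ there is a formula $\varphi^*$ such that for every good $N$ and every tuple $\bar u$ of ordinals and elements of $P\cap N$,
\[
W_0\models\varphi(\bar u,\bar c)\iff N\models\varphi^*(\bar u,\bar c).
\]
\end{lemma}

\begin{proof}
In $N$, let $\LL$ be the finite support iteration of length $\omega$ that at each step forces with the lottery sum of the posets in $\mathcal{C}$, and let $\LL_n$ be its first $n$ steps. Each $\LL_n$ preserves $\omega_1$. Let $\dot P$ name the set of those subsets of $\omega_1^N$ that appear at a finite stage. The formula $\varphi^*(\bar u,\bar c)$ says that every condition in $\LL$ forces $L(\dot P,\bar c)\models\varphi(\bar u,\bar c)$.

Both directions of the equivalence follow once we show that for every $p\in\LL$, some generic extension of $W$ contains an $\LL$-generic filter $H$ over $N$ with $p\in H$ and $\dot P[H]=P$.

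In $W$, consider the poset of all $g$ that are $\LL_n$-generic over $N$ for some $n$ and for which $N[g]$ is good, ordered by end extension. Let $g$ be such a filter on $\LL_n$. If $q\in\LL$ and $q\restriction n\in g$, then finitely many applications of Lemma~\ref{lem:generics} extend $g$ to a filter containing $q$. In particular we can start with a filter containing $p$. Also, any dense subset of $\LL$ in $N$ has an element $q$ with $q\restriction n\in g$, so $g$ can be extended to meet it. Finally, given $a\in P$, some $V_\beta$ containing $a$ is a $\mathcal{C}$-extension of $N[g]$. So $g$ has a one-step extension $g'$ with $a\in N[g']$.

Forcing with this poset over $W$ therefore produces the required $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choiceless}]
Each $V_\alpha$ has the form $V[g]$, where $g$ is generic for some $\Q\in\mathcal{C}^V$. There is $\gamma<\omega_2$ with $\Q\in L[\bar c\restriction\gamma]$, and by the product lemma
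\begin{equation}\label{eq:cohen}
V_\alpha=L[\bar c\restriction\gamma][g][\bar c\restriction[\gamma,\omega_2)].
\end{equation}
Thus $V_\alpha$ is obtained by adding Cohen reals to a model of CH. By Kunen's theorem \cite{K}, such a model has no strictly $\subseteq^*$-decreasing sequence of length $\omega_2$ in $\mathcal{P}(\omega)$.

By \eqref{eq:cohen}, every real of $W$ lies in a model over which some $c_\xi$ is Cohen. So the sets $c_\xi$, whose finite intersections are infinite, have no pseudointersection. On the other hand, Mathias forcing for a filter base of size $\aleph_1$ is isomorphic to a member of $\mathcal{C}$, so every such base in $W$ has a pseudointersection. Since $W_0$ and $W$ have the same reals and cardinals, (2) follows.

Suppose now that $X\in W_0$ is an ilt. Then $X$ is an ilt in $W$ as well. Write $X=\{x:W_0\models\varphi(x)\}$, where the suppressed parameters are $\bar c$, ordinals, and an element of $P$ lying in $N=V_\alpha$. By Lemma~\ref{lem:homogeneity},
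\[
\mathcal{F}=\{y\in\mathcal{P}(\omega)\cap N:\exists x\in X\ (x\subseteq^*y)\}
\]
is an element of $N$. The following claim is proved by the product argument of \cite[Section 6]{FS}.

\begin{clm}
Every $x\in X$ includes a member of $\mathcal{F}$.
\end{clm}

\begin{proof}
Take $\beta\geq\alpha$ with $x\in V_\beta=N[g]$, where $g$ is generic for $\Q\in\mathcal{C}^N$, and write $x=\dot x[g]$. As $N[g]$ is good, some $p\in g$ forces $\varphi^*(\dot x)$.

Let $p'\leq p$, and let $g_0\times g_1$ contain $(p',p')$ and be as in Lemma~\ref{lem:generics}. By Lemma~\ref{lem:homogeneity}, both $\dot x[g_0]$ and $\dot x[g_1]$ belong to $X$. By symmetry we may assume that $\dot x[g_0]\setminus n\subseteq\dot x[g_1]$ for some $n$. This is forced by a condition $(p_0,p_1)\leq(p',p')$ in $g_0\times g_1$. Let
\[
y=\{m:p_1\forces m\in\dot x\}\in N.
\]
If $m\geq n$ and some extension of $p_0$ forces $m\in\dot x$, then no extension of $p_1$ can force $m\notin\dot x$. Hence $\dot x[g_0]\setminus n\subseteq y$, and so $y\in\mathcal{F}$.

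We have shown that the conditions forcing $y\subseteq\dot x$ for some $y\in\mathcal{F}$ are dense below $p$. This set of conditions lies in $N$, so $g$ meets it.
\end{proof}

Work in $W$ and let $y_\xi\in\mathcal{F}$ for $\xi<\omega_1$. Choose $x_\xi\in X$ with $x_\xi\subseteq^*y_\xi$. The $x_\xi$ have a pseudointersection and $X$ has none. As $X$ is linearly ordered, some $x\in X$ is therefore strictly below all the $x_\xi$. By the Claim, some member of $\mathcal{F}$ is strictly below all the $y_\xi$.

Since $\mathcal{F}\in N$, we can now construct in $N$ a strictly $\subseteq^*$-decreasing sequence of length $\omega_2$ of elements of $\mathcal{F}$. This contradicts Kunen's theorem.
\end{proof}

\end{document}
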